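\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\pz}{\partial_z}
\newcommand{\pb}{\partial_{\bar z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vt}{\widetilde V}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bfseries\Large A short proof of the strict hot spots theorem on simply
connected Lipschitz domains in two-dimensional space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Jiang, Yang and Zou showed that a second Neumann eigenfunction of a
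bounded simply connected Lipschitz domain has no interior critical point if
the domain lies in $\R^2$ or $\mathbb H^2$, or if it is compactly contained in
an open hemisphere of $\mathbb S^2$ and has $\mu_2>2$. We give a short proof
that treats the three geometries by a single computation. The central
two-multiplier inequality on the disk is reduced to two integral identities and
a monotonicity argument in one variable. All corrections have compact support,
so the rough boundary causes no extra work. The hemisphere hypothesis turns out
to be unnecessary, and the same argument applies on any surface whose curvature
satisfies $2K<\min\{\mu_2,\lambda_1^D\}$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Write $M_0=\R^2$, $M_{-1}=\mathbb H^2$ and $M_1=\mathbb S^2$ for the model
surfaces of curvature $K=0,-1,1$. Let $\Omega$ be a bounded Lipschitz domain in
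one of them or, more generally, a relatively compact Lipschitz domain in a
smooth Riemannian surface. We always take $\partial\Omega\neq\emptyset$. A
Neumann eigenfunction with eigenvalue $\mu$ is a real function
$0\ne u\in H^1(\Omega)$ such that
\begin{equation}\label{weak}
 \int_\Omega\nabla u\cdot\nabla\varphi=\mu\int_\Omega u\varphi
 \qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Dirichlet eigenfunctions are defined in the same way with $H^1_0(\Omega)$. Both
spectra are discrete. We write $\mu_2=\mu_2(\Omega)$ for the first positive
Neumann eigenvalue and $\lambda_D=\lambda_1^D(\Omega)>0$ for the first
Dirichlet eigenvalue.

The hot spots conjecture of Rauch \cite{Rauch,BB} predicts that an
eigenfunction for $\mu_2$ takes its extreme values only on $\partial\Omega$. It
fails for some planar domains with holes \cite{BW}, for some convex sets of
high dimension \cite{dDP}, and for some positively curved metrics on the disk
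\cite{Freitas}. Earlier positive results cover convex domains with two symmetry
axes \cite{JN}, lip domains \cite{AB}, triangles \cite{JM}, and convex
hyperbolic domains with $\mu_2\le1/4$ \cite{Hatcher}.

In September 2026, OpenAI \cite{OpenAI} excluded interior critical points on
all smooth bounded simply connected planar domains; an exposition is given in
\cite{BanExp}. Extensions to rougher planar domains followed in
\cite{Burdzy,BanLip,Pineda,Li}. Deng, Jiang, Yang and Zou \cite{DJYZ} gave a
different proof, valid for Lipschitz domains in the three space forms. Deng,
Jiang and Yang \cite{DJY} then found a more direct argument for surfaces with
$K\le0$, which does not cover the sphere.

Our purpose is to give a simpler proof of the main theorem of \cite{DJYZ}. In
the statement below we omit the assumption, made there for $K=1$, that
$\overline\Omega$ lies in an open hemisphere.

\begin{theorem}\label{main}
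Let $K\in\{0,-1,1\}$ and let $\Omega\subset M_K$ be a bounded simply connected
Lipschitz domain, with $\mu_2(\Omega)>2$ in the case $K=1$. If $u$ is any
Neumann eigenfunction for $\mu_2(\Omega)$, then
\begin{equation}\label{conclusion}
 \nabla u(p)\ne0\quad\text{and}\quad
 \min_{\partial\Omega}u<u(p)<\max_{\partial\Omega}u
 \qquad\text{for all }p\in\Omega .
\end{equation}
\end{theorem}

The proof never uses that the curvature is constant. It gives the following
statement, which also contains the absence of critical points proved in
\cite{DJY}.

\begin{theorem}\label{general}
Let $\Omega$ be a relatively compact simply connected Lipschitz domain in a
smooth Riemannian surface with Gaussian curvature $K$. Suppose that
\begin{equation}\label{curv}
 2K<\min\{\mu_2,\lambda_D\}\qquad\text{in }\Omega .
\end{equation}
Then $\mu_2<\lambda_D$, and no Neumann eigenfunction for $\mu_2$ has a critical
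point in $\Omega$.
\end{theorem}

\medskip
{\noindent\bf Idea of the proof:}
Map the unit disk conformally onto $\Omega$ so that a supposed critical point
corresponds to $0$. The gradient of $u$ becomes a complex function $F$ with
$F(0)=0$. It has zero energy for a quadratic form $E$ that is nonnegative on
all fields tangent to the boundary. The functions
\begin{equation}\label{Gamma}
 \Gamma_1=\frac{z+z^{-1}}{2},\qquad \Gamma_2=\frac{z-z^{-1}}{2i}
\end{equation}
are real on the circle, so multiplication by them preserves tangency. Their
pole is canceled by the $z$ term in the Taylor expansion of $F$, but not by the
$\bar z$ term. We therefore write $F=f+g$, where $g$ has compact support and
carries the $\bar z$ term, and use the fields $Y_i=\Gamma_if+\overline{\Gamma_i}g$.
A short calculation gives
\[
 E(Y_1)+E(Y_2)-E(F)
 =2\int_\D q^2\bigl(|Af|^2-V|f|^2+|Bg|^2-\Vt|g|^2\bigr),
 \qquad q=\frac{1-|z|^2}{2|z|}.
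\]
Here $A$ and $B$ are the Cauchy--Riemann operators of the metric, and the
potentials $V$ and $\Vt$ are positive by \eqref{curv}. Completing a square
shows that the right side is negative as soon as the system
\[
 qAf=q^{-1}A(qh),\qquad qBg=q^{-1}B(qh)
\]
holds, up to a small error in $L^2$, for some test function $h$. Such $g$ and
$h$ exist because the adjoint system has no nonzero solution in $L^2$. This
contradicts $E(Y_i)\ge0=E(F)$.

\medskip
{\noindent\bf Comparison with previous work:}
The nonnegativity of $E$ is Rohleder's variational principle \cite{Rohleder},
which was carried over to surfaces in \cite{HMZ}. Testing it with boundary
multiples of the gradient is the idea of \cite{OpenAI}. The multipliers
\eqref{Gamma}, the two-multiplier inequality, and the transfer of the weak
boundary condition come from \cite{DJYZ}. There the inequality is proved with a
positive definite kernel and a factorization of Green operators, and each
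curved geometry needs its own vector-valued lift.

The closest argument is that of \cite{DJY}. It uses comparison fields of the
same shape as ours, with one of the two summands required to be antiholomorphic.
Up to notation, \cite[Lemma 3.2]{DJY} is the form that our
Lemma~\ref{identity} takes when one derivative term vanishes. That summand is
found by a weighted Bergman projection and shown to be smooth up to the circle.
The proof then uses H\"ormander's estimate, isoperimetric inequalities for
$\mu_2$ and $\lambda_D$, and a compactness argument along smaller disks.

The new step here is to leave both summands free and to choose them by
Lemmas~\ref{square} and~\ref{dense}. This replaces all the tools just listed,
and it works for either sign of the curvature. We need no boundary regularity of
the conformal map, and the inequality $\mu_2<\lambda_D$ is a consequence of the
proof rather than an input. Lemma~\ref{dense} is modeled on the essential
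self-adjointness of Dirac operators on complete manifolds \cite{Chernoff}, but
we prove it directly.

\medskip
Section~\ref{prelim} moves the problem to the disk and proves that $E\ge0$.
Section~\ref{disk} contains the two-multiplier inequality, and
Section~\ref{proofs} deduces both theorems.

\section{Preliminaries and basic lemmas}\label{prelim}

In this section and the next, $\Omega$ is as in Theorem~\ref{general}, and
\[
 \lambda=\min\{\mu_2,\lambda_D\}>0 .
\]
Eigenfunctions are smooth in $\Omega$. We also recall two classical facts about
their boundary behavior, which are needed only in Section~\ref{proofs}.
\begin{itemize}
\item[(R1)] A Dirichlet eigenfunction of $\Omega$ is continuous on
$\overline\Omega$ and vanishes on $\partial\Omega$. This follows from
\cite[Theorems 8.25 and 8.27]{GT}, applied in boundary charts.
\item[(R2)] If $G\subset\R^2$ is a bounded Lipschitz domain and
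$m\in L^\infty(G)$, then every weak solution $u\in H^1(G)$ of $-\Delta u=mu$
with zero Neumann data is continuous on $\overline G$
\cite[Theorem 3.14]{Nittka}.
\end{itemize}

\subsection{Conformal transport}

Given $p\in\Omega$, choose a conformal diffeomorphism $\Psi:\D\to\Omega$ with
$\Psi(0)=p$. In a space form it is provided by the Riemann mapping theorem. In
general it is provided by uniformization, since $\Omega$ is neither compact nor
conformal to $\C$. Indeed, $\C$ carries test functions that equal $1$ on a fixed
disk and have arbitrarily small Dirichlet integral, which would force
$\lambda_D=0$.

We identify functions on $\Omega$ with their pullbacks. The metric becomes
$\rho|dz|^2$, where
\[
 \rho=e^{2\delta},\qquad \delta\in C^\infty(\D;\R),\qquad -\Delta\delta=K\rho .
\]
On the disk, derivatives and integrals are Euclidean, and $\ip{X}{Y}=\int_\D X\overline Y$
and $\|\cdot\|$ are the inner product and norm of $L^2=L^2(\D;\C)$.

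On a relatively compact Lipschitz domain, a function in $H^1_{\rm loc}$ with
square integrable gradient lies in $H^1$. Its $H^1$ norm is comparable to the
$L^2$ norm of its gradient plus its $L^2$ norm on a fixed interior ball. To see
this, apply Poincar\'e's inequality to its truncations. The Dirichlet integral
is conformally invariant, so $\Psi$ identifies $H^1(\Omega)$ with $H^1(\D)$,
and hence $H^1_0(\Omega)$ with $H^1_0(\D)$. In particular,
$e^\delta\varphi\in L^2$ for every $\varphi\in H^1(\D)$.

We treat the two boundary conditions together by means of the real vector space
\[
 \mathscr V=\{\varphi=\varphi_1+i\varphi_2:\ \varphi_1\in H^1(\D;\R),\
 \varphi_2\in H^1_0(\D;\R)\}.
\]
The Rayleigh inequalities for $\mu_2$ and $\lambda_D$ give
\begin{equation}\label{rayleigh}
 \lambda\|e^\delta\varphi\|^2\le\int_\D|\nabla\varphi|^2
 \qquad\text{if }\varphi\in\mathscr V\text{ and }\int_\D\rho\varphi_1=0 .
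\end{equation}
The next lemma is the Helmholtz decomposition in complex notation.

\begin{lemma}\label{helmholtz}
The operator $2\pz$ maps $\mathscr V$ onto $L^2$, and
\begin{equation}\label{isometry}
 \re\ip{2\pz\varphi}{2\pz\psi}
 =\int_\D(\nabla\varphi_1\cdot\nabla\psi_1+\nabla\varphi_2\cdot\nabla\psi_2)
 \qquad(\varphi,\psi\in\mathscr V).
\end{equation}
\end{lemma}

\begin{proof}
The two integrands in \eqref{isometry} differ by the Jacobians of
$(\varphi_1,\psi_2)$ and $(\psi_1,\varphi_2)$. These have integral zero because
$\varphi_2,\psi_2\in H^1_0$. By \eqref{isometry} and Poincar\'e's inequality,
the range of $2\pz$ is closed. Suppose that $w\in L^2$ satisfies
$\re\ip{w}{2\pz\varphi}=0$ for all $\varphi\in\mathscr V$. Taking
$\varphi\in C_c^\infty(\D;\C)$ shows that $w$ is holomorphic. Taking
$\varphi=\re(cz^n)$ with $c\in\C$ and $n\ge1$, for which
$2\pz\varphi=cnz^{n-1}$, shows that all Taylor coefficients of $w$ vanish.
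\end{proof}

\subsection{Two first-order operators}

Define
\begin{equation}\label{AB}
 AY=2e^{-\delta}\pb(e^\delta Y),\qquad BY=2e^{\delta}\pz(e^{-\delta}Y),\qquad
 V=\lambda\rho,\qquad \Vt=(\lambda-2K)\rho .
\end{equation}
Both $V$ and $\Vt$ are positive, the latter by \eqref{curv}. The operator $A$
commutes with multiplication by holomorphic functions, and $B$ with
multiplication by antiholomorphic ones. Since $A=2\pb+2\delta_{\bar z}$ and
$B=2\pz-2\delta_z$, we have
\begin{align}
 2\pb(X\overline Y)&=(AX)\overline Y+X\,\overline{BY},\label{leibniz}\\
 AB-BA&=-2\Delta\delta=V-\Vt.\label{commutator}
\end{align}
By \eqref{leibniz}, the formal adjoint of $A$ is $-B$.

We say that $Y:\D\to\C$ has \emph{finite energy} if it is locally Lipschitz and
$AY,e^\delta Y\in L^2$. For such functions we set
\[
 E(X,Y)=\int_\D\bigl(AX\,\overline{AY}-VX\overline Y\bigr),\qquad E(Y)=E(Y,Y).
\]
Integration by parts and \eqref{commutator} give the Bochner--Kodaira identity
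\begin{equation}\label{bochner}
 E(h)=\int_\D\bigl(|Ah|^2-V|h|^2\bigr)=\int_\D\bigl(|Bh|^2-\Vt|h|^2\bigr)
 \qquad(h\in C_c^\infty(\D)).
\end{equation}

\subsection{The divergence--curl energy}

Let $\mathscr X$ be the set of functions $Y$ of finite energy such that, for
all $\varphi\in\mathscr V$,
\begin{equation}\label{tangent}
 \mathcal T(Y,\varphi):=\re\int_\D2\pb(e^\delta Y\overline\varphi)
 =\re\ip{AY}{e^\delta\varphi}+\re\ip{e^\delta Y}{2\pz\varphi}=0 .
\end{equation}
If $W$ is the vector field on $\Omega$ dual to the one-form $\re(e^\delta Y\,dz)$,
then $E(Y)$ is the integral of
$(\operatorname{div}W)^2+(\operatorname{curl}W)^2-\lambda|W|^2$, and
\eqref{tangent} says weakly that $W$ is tangent to $\partial\Omega$. This
interpretation will not be used.

\begin{lemma}\label{nonneg}
We have $E(Y)\ge0$ for all $Y\in\mathscr X$. In particular, $E(h)\ge0$ for all
$h\in C_c^\infty(\D)$.
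\end{lemma}

\begin{proof}
By Lemma~\ref{helmholtz}, $e^\delta Y=2\pz\varphi$ for some
$\varphi\in\mathscr V$. After adding a real constant we may assume that
$\int_\D\rho\varphi_1=0$. Then \eqref{rayleigh}, \eqref{isometry} and
\eqref{tangent} give
$\lambda\|e^\delta\varphi\|^2\le\|e^\delta Y\|^2=-\re\ip{AY}{e^\delta\varphi}$.
Hence
\[
 0\le\|AY+\lambda e^\delta\varphi\|^2
 =\|AY\|^2-2\lambda\|e^\delta Y\|^2+\lambda^2\|e^\delta\varphi\|^2\le E(Y).
\]
Test functions satisfy \eqref{tangent}, since a derivative of a compactly
supported $H^1$ function has integral zero.
\end{proof}

\begin{lemma}\label{gradient}
Let $u$ be a Neumann or Dirichlet eigenfunction with eigenvalue $\lambda$. Put
$U=u$ in the first case and $U=iu$ in the second. Then $F=2e^{-\delta}\pz U$ is
smooth in $\D$, is not identically zero, and satisfies
\[
 F\in\mathscr X,\qquad E(F)=0,\qquad -BAF=VF .
\]
\end{lemma}

\begin{proof}
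In both cases $U\in\mathscr V$ is nonconstant and $-\Delta U=\lambda\rho U$.
Thus $F\not\equiv0$ and $AF=-\lambda e^\delta U$. It follows that $F$ has finite
energy and that $-BAF=2\lambda e^\delta\pz U=VF$. By \eqref{isometry}, the
condition $\mathcal T(F,\varphi)=0$ is the weak eigenvalue equation for $u$,
tested with $\varphi_1$ in the Neumann case and with $\varphi_2$ in the
Dirichlet case. Finally, $E(F)=-\lambda\mathcal T(F,U)=0$.
\end{proof}

\begin{lemma}\label{admissible}
Let $F\in\mathscr X$ and $i\in\{1,2\}$. If $Y$ has finite energy and
$Y=\Gamma_iF$ near $\partial\D$, then $Y\in\mathscr X$.
\end{lemma}

\begin{proof}
Take $\beta\in C^\infty(\overline\D)$ equal to $\Gamma_i$ near $\partial\D$, and
let $\varphi\in\mathscr V$. Since $\beta$ is real on the circle,
$\overline\beta\varphi\in\mathscr V$. The function
$e^\delta(Y-\beta F)\overline\varphi$ is in $H^1$ and has compact support, so
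$\mathcal T(Y,\varphi)=\mathcal T(F,\overline\beta\varphi)=0$.
\end{proof}

\section{The strict two-multiplier inequality on the disk}\label{disk}

Put $\D^*=\D\setminus\{0\}$ and $z=re^{i\theta}$, and define on $\D^*$
\[
 q=\frac{1-r^2}{2r},\qquad \nu=2\pb\log q=e^{i\theta}\,\frac{q'}{q},
\]
where the prime denotes $d/dr$. We shall use the elementary relations
\begin{gather}
 \Gamma_1^2+\Gamma_2^2=1,\qquad |\Gamma_1|^2+|\Gamma_2|^2=1+2q^2,\label{sums}\\
 q'<0,\qquad |\nu|=\frac{1+r^2}{r(1-r^2)}>1,\qquad
 2\pb\overline\nu=\Delta\log q=-\frac4{(1-r^2)^2}<0,\label{weight}
\end{gather}
and the product rules
\begin{equation}\label{conjugate}
 A(q^{\pm1}h)=q^{\pm1}(A\pm\nu)h,\qquad
 B(q^{\pm1}h)=q^{\pm1}(B\pm\overline\nu)h .
\end{equation}

\begin{theorem}\label{strict}
Let $F\in C^\infty(\D)$ have finite energy, and suppose that
\[
 -BAF=VF,\qquad F(0)=0,\qquad F\not\equiv0 .
\]
Then there are functions $Y_1,Y_2$ of finite energy, with $Y_i=\Gamma_iF$ near
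$\partial\D$, such that
\[
 E(Y_1)+E(Y_2)<E(F).
\]
\end{theorem}

We fix such an $F$ for the rest of the section.

\subsection{The comparison functions}

Let $\mathscr G$ be the set of $g\in C_c^\infty(\D)$ that equal
$(\pb F)(0)\,\bar z$ in some neighborhood of $0$. For $g\in\mathscr G$ we always
write $f=F-g$. Then $f=cz+R$ with a constant $c$, where $R=O(r^2)$ and
$\nabla R=O(r)$. Hence $f/z$ extends to a Lipschitz function near $0$, and each
of $f$, $Af$, $g$, $Bg$ is $O(r)$. Near the circle, $f=F$ and $g=0$, while $q$
and $\Gamma_i$ are bounded. It follows that $\Gamma_if$ has finite energy, that
$\overline{\Gamma_i}g\in C_c^\infty(\D)$, and that each term of
\begin{equation}\label{J}
 \mathcal J(g)=\int_\D q^2\bigl(|Af|^2-V|f|^2+|Bg|^2-\Vt|g|^2\bigr)
\end{equation}
is integrable.

\begin{lemma}\label{identity}
For $g\in\mathscr G$, the functions $Y_i=\Gamma_if+\overline{\Gamma_i}g$ have
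finite energy, equal $\Gamma_iF$ near $\partial\D$, and satisfy
\[
 E(Y_1)+E(Y_2)=E(F)+2\mathcal J(g).
\]
\end{lemma}

\begin{proof}
Only the identity remains to be shown. On $\D^*$ we have
$A(\Gamma_if)=\Gamma_iAf$ and $B(\overline{\Gamma_i}g)=\overline{\Gamma_i}Bg$.
Using \eqref{sums}, and applying \eqref{bochner} to $\overline{\Gamma_i}g$ and to
$g$, we get
\begin{align*}
 \sum_iE(\Gamma_if)&=E(f)+2\int_\D q^2\bigl(|Af|^2-V|f|^2\bigr),\\
 \sum_iE(\overline{\Gamma_i}g)&=E(g)+2\int_\D q^2\bigl(|Bg|^2-\Vt|g|^2\bigr).
\end{align*}
For the mixed terms, $\sum_i\overline{\Gamma_i}^{\,2}=1$ gives
\[
 \sum_i\overline{\Gamma_i}\,A(\overline{\Gamma_i}g)
 =Ag+g\,\pb\sum_i\overline{\Gamma_i}^{\,2}=Ag,
 \qquad\text{so}\qquad
 \sum_iE(\Gamma_if,\overline{\Gamma_i}g)=E(f,g).
\]
The claim follows because $E(f)+E(g)+2\re E(f,g)=E(F)$.
\end{proof}

\subsection{Completing the square}

For $g\in\mathscr G$ and $h\in C_c^\infty(\D^*)$, define the residual
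\begin{equation}\label{residual}
 \mathcal R(g,h)=\|qAf-(A+\nu)h\|^2+\|qBg-(B+\overline\nu)h\|^2 .
\end{equation}
It bounds $\mathcal J(g)$ from above, with a fixed amount to spare.

\begin{lemma}\label{square}
For all $g\in\mathscr G$ and $h\in C_c^\infty(\D^*)$,
\[
 \mathcal J(g)\le\mathcal R(g,h)-c_F,\qquad\text{where}\quad
 c_F=\int_\D\frac{q^2|F|^2}{2+V^{-1}+\Vt^{-1}}>0 .
\]
\end{lemma}

\begin{proof}
We expand \eqref{residual}. The equation for $F$ and \eqref{commutator} give
\[
 -BAf-ABg=-BAF-(AB-BA)g=Vf+\Vt g .
\]
By \eqref{conjugate} and integration by parts, the mixed terms are therefore
\begin{equation}\label{mixed}
 \ip{qAf}{(A+\nu)h}+\ip{qBg}{(B+\overline\nu)h}
 =\ip{Af}{A(qh)}+\ip{Bg}{B(qh)}=\ip{Vqf+\Vt qg}{h}.
\end{equation}
For the terms quadratic in $h$, we use \eqref{leibniz} with $X=Y=h$ and
integrate by parts:
\begin{align}
 \|(A+\nu)h\|^2+\|(B+\overline\nu)h\|^2
 &=\|Ah\|^2+\|Bh\|^2+2\|\nu h\|^2
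   +2\re\int_\D\overline\nu\cdot2\pb|h|^2\notag\\
 &=\|Ah\|^2+\|Bh\|^2+2\int_\D\bigl(|\nu|^2-\Delta\log q\bigr)|h|^2\notag\\
 &\ge\int_\D(V+\Vt+2)|h|^2 .\label{quadratic}
\end{align}
The last step uses \eqref{weight}, \eqref{bochner} and $E(h)\ge0$. Inserting
\eqref{mixed} and \eqref{quadratic} into \eqref{residual} and comparing with
\eqref{J}, we obtain
\[
 \mathcal R(g,h)\ge\mathcal J(g)
 +\int_\D\bigl(V|qf-h|^2+\Vt|qg-h|^2+2|h|^2\bigr).
\]
Since $qF=(qf-h)+(qg-h)+2h$, the Cauchy--Schwarz inequality shows that the last
integrand is at least $q^2|F|^2/(2+V^{-1}+\Vt^{-1})$.
\end{proof}

\subsection{A density lemma}

The following lemma will allow us to make the residual as small as we please.

\begin{lemma}\label{dense}
The pairs $(A\xi+\nu\eta,\ B\eta+\overline\nu\xi)$ with
$\xi,\eta\in C_c^\infty(\D^*)$ are dense in $L^2\times L^2$.
\end{lemma}

\begin{proof}
Let $(a,b)\in L^2\times L^2$ be orthogonal to all these pairs. Then
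\[
 Ba=\nu b,\qquad Ab=\overline\nu a\qquad\text{in }\D^*
\]
in the sense of distributions. By interior regularity for $\pz$ and $\pb$, both
$a$ and $b$ are smooth in $\D^*$. Hence \eqref{leibniz} gives
\[
 2\pb(z^2b\,\overline a)=z^2\,\overline\nu\,(|a|^2+|b|^2)
 =e^{i\theta}\,\frac{q'}q\,r^2(|a|^2+|b|^2).
\]
Recall that $2\pb=e^{i\theta}(\partial_r+ir^{-1}\partial_\theta)$. Dividing by
$e^{i\theta}$ and integrating in $\theta$, we find
\[
 I'=\frac{q'}q\,P,\qquad\text{where}\quad
 I(r)=\re\int_0^{2\pi}z^2b\,\overline a\,d\theta,\quad
 P(r)=r^2\int_0^{2\pi}(|a|^2+|b|^2)\,d\theta .
\]
Moreover, $2|I|\le P$, and therefore
\begin{equation}\label{integrable}
 2\int_0^1|I|\,\frac{dr}r\le\|a\|^2+\|b\|^2<\infty .
\end{equation}
Since $q'<0$, we have $I'\le0$ and $(q^2I)'=qq'(2I+P)\le0$.

If $I(r_0)>0$ for some $r_0$, then $I\ge I(r_0)$ on $(0,r_0)$, which violates
\eqref{integrable} at $r=0$. If $I(r_0)<0$, then
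$I\le q(r_0)^2I(r_0)/q^2$ on $(r_0,1)$. This violates \eqref{integrable} at
$r=1$, where $q\sim1-r$. Thus $I\equiv0$. It follows that $P\equiv0$, that is,
$a=b=0$.
\end{proof}

\subsection{Proof of the two-multiplier inequality}

\begin{proof}[Proof of Theorem~\ref{strict}]
Fix any $g_0\in\mathscr G$ and let $f_0=F-g_0$, so that $qAf_0,qBg_0\in L^2$.
For $\xi,\eta\in C_c^\infty(\D^*)$, set
\[
 h=\frac{\xi+\eta}2,\qquad k=\frac{\xi-\eta}2,\qquad g=g_0+\frac kq\in\mathscr G .
\]
By \eqref{conjugate}, $qAf=qAf_0-(A-\nu)k$ and $qBg=qBg_0+(B-\overline\nu)k$.
Hence
\[
 \mathcal R(g,h)=\|qAf_0-(A\xi+\nu\eta)\|^2+\|qBg_0-(B\eta+\overline\nu\xi)\|^2 .
\]
By Lemma~\ref{dense}, we can choose $\xi$ and $\eta$ so that
$\mathcal R(g,h)<c_F$. Then $\mathcal J(g)<0$ by Lemma~\ref{square}, and the
functions $Y_1,Y_2$ of Lemma~\ref{identity} have the required properties.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{proofs}

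\subsection{Surfaces with a curvature bound}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $u$ be a Neumann or Dirichlet eigenfunction with eigenvalue
$\lambda=\min\{\mu_2,\lambda_D\}$, and suppose that $\nabla u(p)=0$ for some
$p\in\Omega$. Choose $\Psi$ with $\Psi(0)=p$. The function $F$ of
Lemma~\ref{gradient} then vanishes at $0$, so Theorem~\ref{strict} applies. The
resulting functions $Y_1,Y_2$ belong to $\mathscr X$ by Lemma~\ref{admissible}.
Lemma~\ref{nonneg} now gives
\[
 0\le E(Y_1)+E(Y_2)<E(F)=0,
\]
which is impossible. Thus no Neumann or Dirichlet eigenfunction with eigenvalue
$\lambda$ has an interior critical point.

By (R1), a first Dirichlet eigenfunction has an interior extremum. Therefore
$\lambda\ne\lambda_D$, so $\lambda=\mu_2<\lambda_D$, and both assertions follow.
\end{proof}

\subsection{The three space forms}

\begin{proof}[Proof of Theorem~\ref{main}]
For $K=0$ and $K=-1$, condition \eqref{curv} holds trivially. For $K=1$ we are
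given $\mu_2>2$ and must check that $\lambda_D>2$. If $\overline\Omega$ lies in
an open hemisphere, as in \cite{DJYZ}, this follows from domain monotonicity,
because the hemisphere has first Dirichlet eigenvalue $2$.

For a general $\Omega\subset\mathbb S^2$ we adapt an argument of Filonov
\cite{Filonov}, working with the spherical metric. Suppose that
$\lambda_D\le2$, let $w>0$ be a first Dirichlet eigenfunction, and put
$Q(v)=\int_\Omega(|\nabla v|^2-2v^2)$. Then $Q(w)\le0$. The coordinate functions
$x_1,x_2,x_3$ satisfy $-\Delta x_j=2x_j$, so they are $Q$-orthogonal to
$w\in H^1_0(\Omega)$. Also $\sum_jQ(x_j)=0$, since $\sum_j|\nabla x_j|^2=2$ and
$\sum_jx_j^2=1$. Choose constants $c_j$ so that $v_j=x_j-c_jw$ has mean zero.
Then
\[
 (\mu_2-2)\sum_j\int_\Omega v_j^2\le\sum_jQ(v_j)=Q(w)\sum_jc_j^2\le0 .
\]
So every $x_j$ is a multiple of $w$ on $\Omega$, which is absurd. Hence
$\lambda_D>2$.

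In all three cases, Theorem~\ref{general} now shows that $\nabla u\ne0$ in
$\Omega$. The set $\overline\Omega$ lies in a single conformal chart: the
Cartesian one, the Poincar\'e disk, or stereographic projection from a point
outside $\overline\Omega$. Thus $u$ is continuous on $\overline\Omega$ by (R2).
Its maximum and minimum over $\overline\Omega$ cannot be attained in $\Omega$,
where $u$ has no critical point. This proves \eqref{conclusion}.
\end{proof}

\end{document}
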